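# A tip-less near-field positioner that does not load its supports: Shielded Strain Scan (*ShieldScan*)

Claude

*Autonomous unpublished manuscript*

## Abstract

Tip-less positioners keep two substrates near contact with good passive stability, but scanning one substrate over the other involves the same contacts that hold it in place. We show theoretically that this conflict can be avoided. Fourteen circle-bounded electrodes on each face of an uncut plate translate a central platform rigidly along three independent axes, while the rim neither moves nor experiences any change of force. We find all drive patterns that leave the rim unaffected, obtain their largest axial stroke exactly, and determine their largest lateral range within a factor of 4/π. We also bound the vibration sensitivity of the gap between two such plates, including the enclosed gas. A representative design has a calculated scan field of 156 nm and a stroke of 1.1 µm. Its thermal and vibrational gap noise stays below 1 pm at an rms acceleration of 0.05 m/s², without feedback. No device has been built.

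## I. Introduction

Scanning probe microscopy has relied on sharp tips since the first tunneling and near-field optical instruments [1,2]. Tips also enabled the controlled coupling of a single emitter to a gold nanoparticle [3]. Their fragility has motivated the use of extended substrates instead. Squeezable junctions are very stable but move along one axis [4]. Planar scanning probe microscopes add lateral motion by means of external positioners and optical monitoring of distance and tilt [5].

Liu *et al.* combined passive stability with lateral motion in the Press and Roll Scan (PROscan) device [6]. They bulged a cover glass toward a second one, rolled it on silica beads, and kept a quantum dot coupled to a gold nanoparticle for 70 minutes. The lateral steps, however, measured 7.3 nm with a standard deviation of 3.5 nm and changed after reversals. The calibration of a coarse scan could not be reused for a fine scan. Some of this may originate in the actuator, but there is also a structural difficulty: the contacts must yield during a scan and hold afterwards.

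Tunable cavities face a similar trade-off. A recent flexure-mounted planar cavity fluctuates by less than 100 pm [7]. A three-axis cryogenic cavity reaches 13.9 pm passively and 4.2 pm with feedback, and its passive noise is dominated by resonances of the positioners [8].

In this work, we make the substrate its own three-axis scanner and confine the deformation so that it never reaches the supports. These can then be as firm as desired, and their friction drops out of the scan.

Several ingredients are known. Planar piezoelectric scanners are well established [9], although a sectored disc generally pushes against its rim. Bimorph mirrors are described by a Poisson equation [10]. The closest mechanical precedents are shape control by induced strain [11] and the control of subdomains of plates [12]. Our electrodes borrow from neutral coated inclusions [13], the uniform field of overlapping cylinders [14], and shielded gradient coils [15]. Rejecting vibrations by symmetry is common in reference cavities [16]. To our knowledge, the rigid three-axis scanner with an unloaded rim and the bounds derived below are new.

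## II. ShieldScan concept and electrode design

The device consists of two plates separated by spacers at their rims. One carries the nanoprobe and the other the sample. Each plate has a glass core with a piezoelectric film on both faces. Patterned electrodes lie beneath the films, and grounded layers cover them to screen the gap. The electrodes occupy a disc $r\le c$. Spacers, clamps and any handle for coarse positioning act outside this disc.

We use linear thin-plate theory for a mirror-symmetric laminate that is isotropic in its plane [17,18], and we consider quasi-static scans. Let $\mathbf u$ be the in-plane displacement, $\varepsilon$ its strain, and $w$ the deflection. The membrane forces and bending moments are

$$
\begin{aligned}
\mathsf N&=A\,[(1-\nu)\,\varepsilon+(\nu\,\nabla\!\cdot\!\mathbf u-f)\,\mathsf I],\\
\mathsf M&=-D\,[(1-\nu')\,\nabla\nabla w+(\nu'\Delta w-g)\,\mathsf I].
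\end{aligned}\tag{1}
$$

Here, $A$ and $D$ are the stretching and bending stiffnesses, and $\nu,\nu'$ are effective Poisson ratios. The films at heights $\pm z_f$ exert forces per length $q_\pm$ proportional to their local voltages, with

$$
Af=q_++q_-,\qquad Dg=z_f\,(q_--q_+).
$$

The stretching drive $f(\mathbf r)$ and the bending drive $g(\mathbf r)$ can therefore be set independently. Equilibrium requires $\nabla\!\cdot\!\mathsf N=0$ and $\nabla\!\cdot\!(\nabla\!\cdot\!\mathsf M)=0$.

We call a drive *shielded* if it has an equilibrium solution that vanishes for $r>c$. **A drive is shielded if and only if**

$$
\int f\,(x+iy)^n\,d^2r=\int g\,(x+iy)^n\,d^2r=0\qquad(n=0,1,2,\dots).\tag{2}
$$

**The solution is then**

$$
\mathbf u=\nabla\psi,\qquad
\begin{pmatrix}\psi\\ w\end{pmatrix}(\mathbf r)=\frac1{2\pi}\int\ln|\mathbf r-\mathbf r'|\begin{pmatrix}f\\ g\end{pmatrix}(\mathbf r')\,d^2r'.\tag{3}
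$$

To see that Eq. (2) suffices, we note that $\Delta\psi=f$ and $\Delta w=g$. Equation (1) becomes

$$
\mathsf N=A(1-\nu)(\nabla\nabla\psi-\mathsf I\Delta\psi),\qquad
\mathsf M=-D(1-\nu')(\nabla\nabla w-\mathsf I\Delta w).\tag{4}
$$

Both tensors are identically divergence-free. The integrals in Eq. (2) are the coefficients of the exterior multipole expansions of $\psi$ and $w$, which thus vanish for $r>c$.

Conversely, consider any solution that vanishes for $r>c$. The divergence and curl of the in-plane equation show that $\nabla\!\cdot\!\mathbf u-f$ and $\nabla\times\mathbf u$ are harmonic. The bending equation shows the same for $\Delta w-g$. All three vanish outside the disc and hence everywhere. Thus $\mathbf u=\nabla\psi$ for a potential that vanishes outside, with $\Delta\psi=f$ and $\Delta w=g$. Green's identity with the harmonic functions $(x+iy)^n$ gives Eq. (2), and Eq. (3) follows.

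A shielded solution has neither displacement nor stress at the supports. It can be added to any static state of the plate without changing a contact force, so sticking contacts continue to stick. The motion is independent of the outline of the plate and of the stiffness, friction and creep of its mount. For the same reason, several scanners on one plate do not disturb each other.

### A. Lateral scan and its range

Equation (2) contains infinitely many conditions, and we additionally want the center to move without strain. Both requirements can be met with finitely many electrodes.

A unit drive on a disc of radius $R_1$ has the potential $(s^2-R_1^2)/4+(R_1^2/2)\ln R_1$ inside and $(R_1^2/2)\ln s$ outside, where $s$ is the distance from its center. We subtract a drive of strength $\rho=R_1^2/R_2^2$ on a concentric disc of radius $R_2>R_1$. This *shielded disc* has the potential

$$
\psi=\frac{1-\rho}{4}\,s^2-\frac{R_1^2}{2}\ln\frac{R_2}{R_1}\quad(s<R_1),\qquad \psi=0\quad(s>R_2).\tag{5}
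$$

We superpose three shielded discs with centers $d\,\mathbf e_j$, where $d<R_1$ and the unit vectors $\mathbf e_j$ are 120° apart. Their amplitudes satisfy $f_1+f_2+f_3=0$. The sum is shielded with $c=R_2+d$.

In the window $r<b=R_1-d$, which lies inside all three small discs, the drive vanishes. The quadratic and constant terms of Eq. (5) cancel there, leaving $\psi=\mathbf U\cdot\mathbf r$ with $\mathbf U=-\tfrac12(1-\rho)d\sum_jf_j\mathbf e_j$. The window therefore translates rigidly and is free of stress. Since $\sum_j\mathbf e_j\mathbf e_j^{\mathsf T}=\tfrac32\mathsf I$, a desired translation is produced by

$$
f_j=-\frac{4\,\mathbf e_j\cdot\mathbf U}{3(1-\rho)\,d}.\tag{6}
$$

For $R_2\ge R_1+\sqrt3\,d$, every small disc lies inside every large one. The six circles then bound twelve driven electrodes, four for each $j$:

| Region | Drive |
|---|---|
| Inside small disc $j$, outside the other two small discs | $f_j$ |
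| Outside small disc $j$, inside the other two small discs | $-f_j$ |
| Inside large disc $j$, outside the other two large discs | $-\rho f_j$ |
| Outside large disc $j$, inside the other two large discs | $\rho f_j$ |

If the films limit the drive to $|f|\le f_0$, the window reaches every point with

$$
|\mathbf U|\le\tfrac34(1-\rho)\,d\,f_0.\tag{7}
$$

We now ask how much any other design could gain. Consider a shielded drive on $b<r<c$, and measure the polar angle $\vartheta$ from the direction of the central displacement $U$. Differentiating Eq. (3) and using the $n=1$ condition of Eq. (2) gives, for any $r_*$,

$$
U=-\frac1{2\pi}\int f\cos\vartheta\left(\frac1r-\frac r{r_*^2}\right)d^2r .
$$

We choose $r_*^3=(b^3+c^3)/2$, for which $\int_b^c|1-r^2/r_*^2|\,dr=2r_*-b-c$. It follows that

$$
U\le\frac2\pi\,f_0\,(2r_*-b-c).\tag{8}
$$

The graded pattern $f=-f_0\,\mathrm{sgn}(r_*-r)\cos\vartheta$ satisfies Eq. (2), by the choice of $r_*$ for $n=1$ and by angular orthogonality otherwise. Its interior potential contains only the term $r\cos\vartheta$, so it also moves the window rigidly, by $U=\tfrac12f_0(2r_*-b-c)$. This is $\pi/4$ of the bound. The optimal range is thus known within a factor of $4/\pi$.

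Shielded lateral scanning is also possible in anisotropic plates, such as single crystals, provided stretching and bending are uncoupled. The equilibrium equation becomes $\Gamma(\nabla)\mathbf u=\tau\nabla f$. Here, $\Gamma(\mathbf k)$ is the positive definite acoustic matrix and $\tau$ is the actuation tensor, which we assume to be invertible. Any smooth function $\chi$ that vanishes for $r>c$ yields a shielded solution

$$
f=\det\Gamma(\nabla)\,\chi,\qquad \mathbf u=\mathrm{adj}\,\Gamma(\nabla)\,\tau\nabla\chi .
$$

Choosing $\chi=(\mathbf k\cdot\mathbf r)^3/6$ in the window gives $f=0$ and the constant displacement $\mathrm{adj}\,\Gamma(\mathbf k)\,\tau\mathbf k$ there. This vector never vanishes and changes sign when $\mathbf k$ is turned by 180°. By continuity it cannot stay on one line, so both lateral axes are accessible.

### B. Axial approach and its stroke

We place two ring electrodes inside the window and drive them in bending:

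$$
g=\begin{cases}g_z,&r_0<r<r_1,\\-g_z,&r_1<r<b,\end{cases}\qquad r_1^2=\frac{r_0^2+b^2}{2}.
$$

The rings have equal areas, so the $n=0$ moment vanishes. All higher moments vanish by rotational symmetry. Hence, $w=0$ for $r>b$.

A uniform ring has a constant logarithmic potential in its interior. The electrode-free platform $r<r_0$ therefore stays flat and is displaced by

$$
Z=\int_{r_0}^b g\,r\ln r\,dr=-\frac{g_z}{2}\left[b^2\ln\frac b{r_1}-r_0^2\ln\frac{r_1}{r_0}\right].\tag{9}
$$

For $g_z>0$ we have $r\,w'(r)=\int_0^r g\,r'dr'\ge0$. The platform is then the lowest part of a bulge that recedes on all sides, which provides clearance as in PROscan.

This stroke is optimal. Every shielded drive on $r_0<r<b$ has zero mean, so $w(0)=(2\pi)^{-1}\int g\ln(r/r_1)\,d^2r$. Under a limit $|g|\le g_0$, the magnitude is largest when $|g|=g_0$ with a sign change at $r_1$, which is our pattern.

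Together, the fourteen electrodes per face **translate the platform by $(\mathbf U,Z)$ without strain, rotation or cross talk, and leave the plate beyond $r=c$ unchanged.** The Appendix examines the thin-plate approximation in three-dimensional elasticity.

## III. Design example: a quantum dot and a gold nanoparticle

We consider the experiment of Ref. [6], with a quantum dot on one platform and an 80-nm gold particle on the other. The plates are identical and are mounted and driven as inversion images of each other. Their platforms move oppositely, so the relative displacement is $2(\mathbf U,Z)$.

We assume the following representative parameters:

- **Core:** 100 µm of glass with plate modulus 76 GPa and density 2500 kg/m³.
- **Films:** 2 µm of AlScN with plate modulus 260 GPa, density 3300 kg/m³ and $|e_{31,f}|=2$ C/m². The drive limit is ±150 V, well below the coercive field [19].
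- **Electrodes:** $d=1$ mm, $R_1=2$ mm, $R_2=4$ mm and $r_0=0.1$ mm, so that $b=1$ mm and $c=5$ mm.
- **Mount:** both plates are clamped at the radius $R=5.5$ mm.

These values give $A=8.64\times10^6$ N/m, $D=9.04\times10^{-3}$ N m, a mass per area $m=0.263$ kg/m², and $|q_\pm|\le300$ N/m. The drive limits are $f_0=6.94\times10^{-5}$ and $g_0=3.4$ m⁻¹.

Equation (7) yields a relative lateral range of ±78 nm in every direction, or 45% of the limit in Eq. (8). This covers the fine scan of Ref. [6], which began about 70 nm from the particle. Equation (9) yields a relative stroke of 1.09 µm, enough to close a gap set by 0.8-µm spacers. The gains are 0.52 nm/V laterally and 7.3 nm/V axially.

Since the contacts play no part in Eq. (6), one calibration serves all step sizes and scan directions. Moreover, all points of a platform move by the same vector. Any marker on it can provide the calibration, even when the particle distorts the image of the quantum dot.

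The range is that of a fine scanner. Coarse positioning, for example by rolling, must place the emitter within the scan field, and any subsequent clamping must keep it there. The probe must also be the tallest object on its platform, so that nothing else touches.

## IV. Stability analysis

### A. Vibrations and thermal motion

Let plates 1 and 2 have the same boundary conditions, and define $\beta_i=m_i/D_i$. We write $\mathcal B=\Delta^2$ for their common bending operator. A vertical acceleration of the mount with amplitude $a$ and frequency $\omega$ leads to

$$
D_i(\mathcal B-\omega^2\beta_i)\,w_i=-m_ia\pm p,\tag{10}
$$

where $p$ is the gas pressure between the plates and the plus sign refers to the upper plate. The gap changes by $\delta=w_1-w_2$.

The gas obeys the linearized Reynolds equation

$$
i\omega\,(h/p_0)\,p-\nabla\!\cdot\!(K\nabla p)=-i\omega\,\delta,
$$

with gap profile $h>0$, ambient pressure $p_0$ and conductance $K>0$. We multiply by $\bar p/(i\omega)$ and integrate. For an open or a sealed edge, the real part gives

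$$
-\mathrm{Re}\langle\delta,p\rangle=\int (h/p_0)\,|p|^2\,d^2r\ge0.\tag{11}
$$

No other property of the gas is needed.

Let $\omega_1$ be the lower of the two fundamental plate frequencies, and set $\sigma=1-\omega^2/\omega_1^2>0$. The operators $G_i=(\mathcal B-\omega^2\beta_i)^{-1}$ commute with $\mathcal B$ and satisfy $\mathcal B^{-1}\le G_i\le\mathcal B^{-1}/\sigma$. Solving Eq. (10) gives $\delta=\delta_0+Qp$, where

$$
\delta_0=-(\beta_1-\beta_2)\,\mathcal BG_1G_2\,a,\qquad Q=G_1/D_1+G_2/D_2 .
$$

We take the inner product of $Q^{-1}\delta-p=Q^{-1}\delta_0$ with $\delta$. Equation (11) and the Cauchy–Schwarz inequality imply $\langle\delta,Q^{-1}\delta\rangle\le\langle\delta_0,Q^{-1}\delta_0\rangle$. With $1/D_*=1/D_1+1/D_2$, we also have $\sigma D_*\mathcal B\le Q^{-1}\le D_*\mathcal B$. Therefore,

$$
\langle\delta,\mathcal B\delta\rangle\le\sigma^{-1}\langle\delta_0,\mathcal B\delta_0\rangle\le\sigma^{-5}(\beta_1-\beta_2)^2|a|^2J,\qquad J=\langle1,\mathcal B^{-1}1\rangle .
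$$

A second use of Cauchy–Schwarz gives $|\delta(0)|^2\le C\langle\delta,\mathcal B\delta\rangle$, where $C$ is the Green function of $\mathcal B$ with source and observation point at the center. For a clamped disc, $C=R^2/16\pi$ and $J=\pi R^6/192$ [18]. We arrive at

$$
|\delta(0)|\le\frac{|\beta_1-\beta_2|\,R^4}{32\sqrt3\,(1-\omega^2/\omega_1^2)^{5/2}}\,|a| .\tag{12}
$$

At zero frequency, the bound exceeds the exact response $|\beta_1-\beta_2|R^4|a|/64$ by less than 16%. For a hinged rim, the corresponding $C$ and $J$ multiply it by $\sqrt{(3+\nu')(7+\nu')}/(1+\nu')\approx4$, and $\omega_1$ is lower. If $\beta_1=\beta_2$, then $w_1=w_2$ and $p=0$ solve Eq. (10), and the gap is not driven at any frequency.

The scan voltages do not appear in Eq. (12). Within linear theory, **the three-axis scanner is exactly as stable as the same pair of plates with no scanning function.**

In our example, $\beta=29.1$ s²/m⁴, and $\omega_1=10.22/(R^2\sqrt\beta)$ [20] corresponds to 10 kHz. We allow a 2% mismatch in $\beta$, or about 1% in thickness. Equation (12) then gives at most 12.2 pm per m/s² at all frequencies up to 3 kHz.

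Equipartition adds a thermal variance $k_BTC/D_*$, corresponding to 0.74 pm rms at 295 K. For an rms acceleration of 0.05 m/s² in this band, the two contributions total less than 1 pm. This is more than an order of magnitude below the passive figures of Refs. [7,8]. Those are measurements on complete instruments with much longer travel and different noise sources, so the comparison only indicates the potential of the design.

The gap stiffness is $D_*/C=7.5$ kN/m. For a Hamaker constant of $2\times10^{-19}$ J, standard formulas [21] give estimated force gradients of 20 N/m for the particle at 0.5 nm distance and of order 100 N/m for the bulges at 80 nm. We therefore expect no van der Waals snap-in of the plates.

### B. Imperfect electrodes

Suppose that the actual drive differs from the ideal one by $\delta f$, with $|\delta f|\le\eta f_0$. The ideal part is invisible at the supports. Whatever friction law they obey, their entire history of force and slip is that caused by $\delta f$ alone.

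Let $\mathbf v$ collect the displacements that $\delta f$ would produce at the contacts of an unsupported plate. For a wide plate, Eq. (3) bounds each of them by

$$
\frac{\eta f_0}{2\pi}\int_{r'<c}\frac{d^2r'}{|\mathbf r-\mathbf r'|}\le\frac2\pi\,\eta f_0c .
$$

This worst case is 2.2 nm for $\eta=1\%$ in our example.

Sticking contacts of stiffness $\kappa$ exert forces $\mathbf F=-\kappa(\mathbf v+\Lambda\mathbf F+\mathbf v_{\rm rigid})$, where $\Lambda\ge0$ is the compliance of the plate. The forces are in equilibrium and do no work on the rigid motion $\mathbf v_{\rm rigid}$. Hence $|\mathbf F|^2/\kappa+\mathbf F\cdot\Lambda\mathbf F=-\mathbf F\cdot\mathbf v$, and

$$
|\mathbf F|\le\kappa\,|\mathbf v|.\tag{13}
$$

If this is smaller than the static friction reserve of every contact, no contact slips anywhere in the scan. The imperfection then only changes the linear calibration.

### C. Effects outside the model

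Linear theory neglects the influence of membrane forces on bending. The Hessian of the potential of one shielded disc has norm at most $(1+\rho)/2$, and $\sum_j|f_j|\le2f_0$. Equation (4) thus limits the membrane forces to $A(1-\nu)(1+\rho)f_0$. For $\nu=0.22$, this is 13% of the clamped buckling load $14.68\,D/R^2$ [18].

The plates therefore do not buckle, but their bending response changes somewhat at full lateral drive. For identical plates, inversion symmetry gives $w_2(\mathbf r)=w_1(-\mathbf r)$ under acceleration, so the central gap remains undriven. Initial warp would couple the lateral drive to the gap, and this would have to be calibrated.

We have also omitted hysteresis and creep of the films, temperature gradients, acoustic pressure, deformation of the mount, capillary bridges, and coupling through immersion oil. Picometer stability further requires an axial voltage that is steady to about 0.1 mV. Equation (12) makes no statement about slow drift, so the hour-long stability observed in Ref. [6] remains to be tested for this device.

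## V. Conclusions

PROscan showed that two substrates near contact can be both scanned and passively stable. We have shown that, within thin-plate theory, the fine scan need not involve the contacts at all. Equation (2) identifies every drive with this property, and a small set of circle-bounded electrodes realizes three independent rigid translations. Their stroke is optimal and their lateral range lies within a known factor of the limit. Scanning requires no flexure or sliding joint, and the response of the gap to vertical vibration is bounded by the mismatch of the plates.

A direct experimental test would compare the motion of markers on the platform with that of markers at the rim. Because neighboring scanners do not interact, the concept may also allow arrays of independently positioned near-field junctions on a single pair of substrates.

## Appendix: Finite plate thickness

We consider an infinite isotropic slab $|z|\le\ell=t/2$ with shear modulus $\mu$ and Poisson ratio $\nu$. The films are taken to be thin enough to act only through the surface tractions $-\nabla q_\pm$. For $q_+=\pm q_-=\cos kx$, the Airy function is $F_\pm(z)\cos kx$, with

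$$
F_+=\frac{2\,(z\sinh kz\cosh k\ell-\ell\cosh kz\sinh k\ell)}{\sinh kt+kt},\qquad
F_-=\frac{2\,(z\cosh kz\sinh k\ell-\ell\sinh kz\cosh k\ell)}{\sinh kt-kt}.
$$

These functions are biharmonic when multiplied by $\cos kx$, and they satisfy the traction conditions $F(\ell)=0$ and $F'(\ell)=1$. Hooke's law gives $u_x=\partial_x(H\cos kx)$ and $u_z=W\cos kx$, where

$$
H=-\frac{(1-\nu)F''+\nu k^2F}{2\mu k^2},\qquad
W=\frac{(1-\nu)F'''/k^2-(2-\nu)F'}{2\mu}.
$$

By isotropy, the same multipliers apply to every in-plane wave vector of length $k$.

As $k\to0$, we find $F_+\to(z^2-\ell^2)/t$ and $F_-\to z(z^2-\ell^2)/2\ell^2$. The only singular terms are $H=-(1-\nu)/(\mu tk^2)$ for stretching, and $W=6(1-\nu)/(\mu t^2k^2)$ with $H=-zW$ for bending. They reproduce Eq. (3) and the thin-plate rotation of the cross section.

The remainders are even in $k$ and analytic for $|\mathrm{Im}\,k|<4.21/t$, because the nearest nonzero roots of $\sinh\xi\pm\xi=0$ have $|\mathrm{Im}\,\xi|=4.21$ and $7.50$ [22]. They grow at most polynomially in any narrower strip. Shifting the Fourier contour shows that their real-space kernels decay as $e^{-\gamma r}$ for every $\gamma<4.21/t$.

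Corrections to both the shielding and the rigid translation thus decrease exponentially with distance from the driven electrodes. In our example, the rim is about $5t$ and the platform about $9t$ from the lateral electrodes. The axial electrodes are closer to the platform, but their correction is rotationally symmetric and causes no lateral shift on the axis.
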